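\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\rsum}{\sum\nolimits^{U}_{n}}
\newcommand{\Res}[2]{\mathop{\mathrm{Res}_{#1}}\limits_{#2}}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}

\title[Double sequences without uniform asymptotics]{Zeta determinants for double sequences without uniform asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

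\begin{abstract}
We express every Laurent coefficient at zero of the zeta function of a double sequence as the regularized sum of the corresponding coefficients of its fibres, plus an anomaly. No uniform asymptotic expansion is needed: it is enough to have polynomial bounds for the fibres and pointwise information in the half plane of convergence. For expansions of finite length, we find the exact amount of non-uniformity that can be allowed. This extends the spectral decomposition lemma of Spreafico and the Fubini type formula of Lesch and Vertman. We apply the result to sums of sequences with two scales, and to Laplacians invariant under an arbitrary compact Lie group, where the anomaly is local and vanishes in odd dimensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Let $S=\{\lambda_{n,k}\}$ be a double sequence, and call $S_n=\{\lambda_{n,k}\}_k$ its fibres. For large $\Re(s)$ we have
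\beq\label{z}
\zeta(s,S)=\sum_{n,k}\lambda_{n,k}^{-s}=\sum_n\zeta(s,S_n).
\eeq
The typical example is the spectrum of an operator after separation of variables. There the determinants of the fibres are often known, and one would like to compute $\det_\zeta S=\e^{-\zeta'(0,S)}$ from them. The difficulty is that the last series in (\ref{z}) diverges near $s=0$.

Following ideas of Br\"uning and Seeley \cite{BS}, Spreafico gave a general method for this problem, the spectral decomposition lemma \cite[Theorem 3.9]{Spr}. It requires a sequence $U=\{u_n\}$ and a power $\kappa$ such that $\log\Gamma(-\lambda,u_n^{-\kappa}S_n)$ has an expansion for large $n$, uniform for $\lambda$ in an unbounded domain. The sequence $U$ and the fibres must be totally regular, and the terms containing $\log u_n$ must be polynomial in $\lambda$. The conclusion is a formula for three Laurent coefficients. A variant was used for the analytic torsion of cones in \cite{HS}. Lesch and Vertman \cite{LV} later wrote the determinant of a direct sum of regular Sturm--Liouville operators as a regularized sum of determinants plus a local term, and Vertman \cite{Ver} proved the corresponding resolvent expansion for elliptic boundary problems. Their method needs a complete expansion that is polyhomogeneous jointly in the two parameters.

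We show that this uniformity can be dispensed with. Write $z_j(S_n)$ for the coefficient of $s^j$ in the Laurent expansion of $\zeta(s,S_n)$ at zero. Our main result, Theorem \ref{main}, is the identity
\beq\label{intro}
\zeta(s,S)=\sum_j s^j\,\rsum z_j(S_n)+\A(s)
\eeq
near $s=0$, where $\rsum$ is a regularized sum and the anomaly $\A$ is read off from the poles of $w\mapsto\sum_nu_n^{-w}\zeta(s,S_n)$. We assume that the continued zeta functions of the fibres grow at most polynomially in $u_n$. Beyond this, it suffices that the above Dirichlet series continues meromorphically in $w$ for each fixed $s$ in some real interval where (\ref{z}) converges. Thus a pointwise expansion of the convergent sums $\zeta(s,S_n)$ is enough, with any finite number of powers $\kappa$ and with arbitrary logarithms (Theorem \ref{point}). For expansions of finite length, suppose that the remainder gains $u_n^{-a}$ and loses $|\lambda|^b$, and that the continuation of the fibres to $\Re(s)>-d$ costs $u_n^c$. Then (\ref{intro}) holds if $ad>bc$ (Theorem \ref{loss}), and it can fail whenever $ad\leq bc$ (Proposition \ref{sharp}).

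The growth condition is not among the hypotheses of \cite{Spr}, and it cannot be dropped. Without it we recover the three coefficients of \cite{Spr} as a one-sided asymptotic expansion (Proposition \ref{end}), and we show that a Laurent expansion need not exist.

The analytic tool is the classical theory of separately meromorphic functions \cite{Had,Rot,JP}. Hartogs type continuation is also standard for multiple Dirichlet series in number theory \cite{DGH}. To our knowledge, its use for regularized sums of determinants is new.

Section \ref{s2} fixes the notation and introduces the growth condition. The decomposition theorems are proved in Section \ref{s3}, and their sharpness in Section \ref{s4}. Section \ref{s5} contains two applications. The second one gives a formula of the type of \cite{LV} for any action of a compact Lie group on a closed manifold, fixed points included. The extension lemma is proved in the appendix. References to \cite{Spr} follow the numbering of the arXiv version.

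\section{Zeta invariants for families of sequences}
\label{s2}

All the sequences whose zeta function we consider have finite exponent of convergence and lie in some sector $\Sigma_{\theta,v}=\{|\arg(\lambda-v)|\leq\theta/2\}$, with $v>0$ and $0<\theta<\pi$. Fibres may be finite or empty. Powers are taken with the principal branch, and $\mathrm{Res}_j$ denotes the coefficient of $(x-x_0)^{-j}$ in a Laurent expansion at $x_0$. Throughout, $U=\{u_n\}_{n=1}^\infty$ is a sequence with exponent $r$.

Let $T=\{t_k\}\subset\Sigma_{\theta',v'}$ have genus $p$, and choose $\theta>\theta'$ and $v<v'$. Let $\Lambda$ be the boundary of $\Sigma_{\theta,v}$, oriented counterclockwise, and let $AD$ be the closure of its complement. For $\lambda\in AD$ put, as in \cite{Spr},
\[
\log\Gamma(-\lambda,T)=-\sum_k\Big(\log\Big(1-\frac{\lambda}{t_k}\Big)+\sum_{j=1}^p\frac{\lambda^j}{jt_k^j}\Big).
\]
For a function $f$ of polynomial growth on $\Lambda$, and large $\Re(s)$, define
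\[
\M f(s)=-\frac{s}{2\pi i}\int_\Lambda\lambda^{-s-1}f(\lambda)\,d\lambda .
\]
If $|f(\lambda)|\leq C|\lambda|^b$, then $\M f$ is holomorphic for $\Re(s)>b$, and it is $O(C)$ locally uniformly there.

\begin{lem}\label{mel}
The transform $\M$ annihilates polynomials, and it maps the function $\log\Gamma(-\lambda,T)$ to $\zeta(s,T)$.
\end{lem}

\begin{proof}
For a polynomial, close the contour to the right. The $k$-th term of $\log\Gamma$ is $O(|\lambda/t_k|^{p+1})$ on $\Lambda$, so we may integrate term by term when $\Re(s)>p+1$. After an integration by parts, that term gives $\frac{1}{2\pi i}\int_\Lambda\lambda^{-s}(\lambda-t_k)^{-1}d\lambda=t_k^{-s}$.
\end{proof}

\begin{defi}\label{temp}
Let $c,d>0$ and $\Omega=\{\Re(s)>-d\}$. A family of sequences $\{T_n\}$ is {\it tempered over $U$ of type $(c,d)$} if there is a holomorphic function $q\not\equiv0$ on $\Omega$ such that each $q(s)\zeta(s,T_n)$ extends holomorphically to $\Omega$, and for each compact $K\subset\Omega$
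\[
\sum_n|u_n|^{-c}\sup_{s\in K}|q(s)\zeta(s,T_n)|<\infty .
\]
\end{defi}

This is only an upper bound. For sequences of spectral type, it holds when the constants in their expansions grow polynomially.

\begin{lem}\label{crit}
Let the $T_n$ lie in a fixed sector, and let $F$ be a finite set of pairs $(\alpha,l)$ with $\alpha\in\C$ and $l\geq0$ an integer. Suppose that for non-real $\lambda\in\Lambda$
\[
\log\Gamma(-\lambda,T_n)=\sum_{(\alpha,l)\in F}a_{\alpha,l,n}(-\lambda)^\alpha\log^l(-\lambda)+O(|u_n|^{c'}|\lambda|^{-d}),
\]
with $a_{\alpha,l,n}=O(|u_n|^{c'})$. Then $\{T_n\}$ is tempered of type $(c,d)$ for all $c>\max(c'+r,0)$.
\end{lem}

\begin{proof}
Integration along the two halves of $\Lambda$ shows that $\M$ maps $(-\lambda)^\alpha$ to
\[
-\frac{s\sin\pi\alpha}{\pi}\,\frac{v^{\alpha-s}}{s-\alpha}.
\]
Derivatives in $\alpha$ give the logarithmic terms. Now apply Lemma \ref{mel}, and take $q(s)=\prod_F(s-\alpha)^{l+1}$.
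\end{proof}

\begin{defi}
Suppose that $\sum_nx_nu_n^{-w}$ converges absolutely for large $\Re(w)$ and continues meromorphically to a half plane containing $0$. The {\it regularized sum} $\rsum x_n$ is its constant term at $w=0$.
\end{defi}

\section{Spectral decomposition}
\label{s3}

Let $S$ be a double sequence with exponent $s_0$. We study $\zeta(s,S)$ through the function of two variables
\[
Z(s,w)=\sum_nu_n^{-w}\zeta(s,S_n).
\]
If the fibres are tempered of type $(c,d)$, then $qZ$ is holomorphic on $\Omega\times\{\Re(w)>c\}$.

\begin{defi}\label{weak}
We call $S$ {\it weakly decomposable over $U$} if $\{S_n\}$ is tempered of some type $(c,d)$, and one of the following conditions holds:
\begin{itemize}
\item[(A)] there are $a>0$ and $b\geq0$ with $ad>bc$ such that $Z(s,\cdot)$ continues meromorphically to $\Re(w)>-a$, for each $s$ with $\Re(s)>b$ and $q(s)\neq0$;
\item[(B)] $Z(s,\cdot)$ continues meromorphically to $\C$, for each $s$ in a set $E\subset\{\Re(s)>s_0\}$ of positive logarithmic capacity.
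\end{itemize}
\end{defi}

For example, $E$ can be a real interval with countably many points removed. No uniformity in $s$ is required in either condition. In case (A) we put
\[
\tau=\frac{ad-bc}{a+c},\qquad
\T=\Big\{(s,w)\in\Omega\times\C~\Big|~\Re(w)>c-(a+c)\min\Big(1,\frac{\Re(s)+d}{b+d}\Big)\Big\}.
\]
In case (B) we put $\tau=d$ and $\T=\Omega\times\C$. In both cases $\T$ is convex, and $(s,0)\in\T$ if and only if $\Re(s)>-\tau$. The role of the inequality $ad>bc$ is to place the origin in $\T$.

\begin{lem}\label{ext}
Let $F$ be holomorphic on $\Omega\times\{\Re(w)>c\}$, and suppose that the functions $F(s,\cdot)$ continue as in {\rm (A)} or {\rm (B)}. Then $F$ continues meromorphically to $\T$. If the given continuations are holomorphic, then $F$ is holomorphic on $\T$.
\end{lem}

The proof is in the appendix. From now on $S$ is weakly decomposable, so that $Z$ is meromorphic on $\T$.

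\begin{lem}\label{axis}
The line $w=0$ is not contained in the polar set of $Z$, and $Z(s,0)$ is a meromorphic continuation of $\zeta(s,S)$ to $\Re(s)>-\tau$.
\end{lem}

\begin{proof}
If $\Re(s)>s_0$, the series defining $Z(s,w)$ converges locally uniformly in the closed half plane $\Re(w)\geq0$. So it tends to $\zeta(s,S)$ as $w\to0^+$. If the line were in the polar set, the limit would be infinite for all $s$ outside a discrete set. Hence $Z$ restricts to a meromorphic function on the line, and this agrees with $\zeta(s,S)$ for large $\Re(s)$.
\end{proof}

\begin{lem}\label{sums}
Let $N$ be the order of $q$ at $0$. For each $j\geq-N$, the series $Z_j(w)=\sum_nz_j(S_n)u_n^{-w}$ continues meromorphically to the half plane $\{w~|~(0,w)\in\T\}$. Its poles lie in the set of those $w$ for which $(0,w)$ is in the polar set of $s^NZ$, and this set is discrete.
\end{lem}

\begin{proof}
The function $G=s^NZ$ is holomorphic near $\{0\}\times\{\Re(w)>c\}$. So its polar set does not contain the line $s=0$, and meets it in a discrete set. The derivatives of $G$ are holomorphic wherever $G$ is, so they restrict to meromorphic functions on that line. For $\Re(w)>c$, normal convergence gives $Z_j(w)=\partial_s^{j+N}G(0,w)/(j+N)!$.
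\end{proof}

Choose $\eta>0$ so small that $\{0\}\times\{|w|\leq\eta\}$ lies in $\T$ and meets the polar set of $s^NZ$ at most in the origin. For small $s\neq0$, let $\Pi_s(w)$ be the sum of the principal parts of $Z(s,\cdot)$ at its poles in $|w|<\eta$. These are the poles that tend to zero with $s$, and by Lemma \ref{axis} none of them is $w=0$. We define the {\it anomaly} by
\[
\A(s)=\A(s,S,U)=\Pi_s(0).
\]

\begin{teo}\label{main}
Let $S$ be weakly decomposable over $U$. Then $\zeta(s,S)$ continues meromorphically to $\Re(s)>-\tau$, all the sums $\rsum z_j(S_n)$ exist, and for small $s\neq0$
\beq\label{formula}
\zeta(s,S)=\sum_{j\geq-N}s^j\,\rsum z_j(S_n)+\A(s),
\eeq
where the series in $j$ converges. The anomaly depends only on the principal parts of the continuations assumed in {\rm (A)} or {\rm (B)}.
\end{teo}

\begin{proof}
The first two statements are Lemmas \ref{axis} and \ref{sums}. For small $s\neq0$ consider
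\[
H(s)=\frac{1}{2\pi i}\int_{|w|=\eta}Z(s,w)\frac{dw}{w}.
\]
The function $s^NZ$ is holomorphic near $\{0\}\times\{|w|=\eta\}$. Hence $Z=\sum_js^jZ_j(w)$ uniformly on the circle. Each $Z_j$ is holomorphic in $0<|w|\leq\eta$, so termwise integration shows that $H(s)$ is the series in (\ref{formula}).

On the other hand, the rational function $\Pi_s(w)/w$ has all its poles inside the circle and is $O(w^{-2})$ at infinity, so its integral vanishes. Since $Z(s,\cdot)-\Pi_s$ is holomorphic in the disc, Cauchy's formula gives $H(s)=Z(s,0)-\Pi_s(0)$. This is (\ref{formula}).

Finally, let $S'$ satisfy the same condition, with associated functions $q'$ and $Z'$, and with the same principal parts. By the last statement of Lemma \ref{ext}, $qq'(Z-Z')$ is holomorphic on $\T$. So $\Pi_s=\Pi'_s$ for small $s\neq0$.
\end{proof}

In particular, with the convention $\log\det_\zeta=-z_1$, which also covers poles at zero,
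\[
\log\det\nolimits_\zeta S=\rsum\log\det\nolimits_\zeta S_n-\Res{-1}{s=0}\A(s).
\]
We now compute the anomaly when the poles move along lines.

\begin{lem}\label{lines}
In Theorem \ref{main}, suppose that there are finitely many distinct numbers $\kappa_i\geq0$ and entire functions $W_i\not\equiv0$ such that $Z(s,w)\prod_iW_i(w+\kappa_is)$ is holomorphic in $w$, for the values of $s$ and $w$ in {\rm (A)} or {\rm (B)}. Then, for $j\geq1$,
\[
B_{i,j}(s)=\Res{j}{w=-\kappa_is}Z(s,w)
\]
agrees, outside a discrete set, with a meromorphic function on the convex domain $\{s~|~(s,-\kappa_is)\in\T\}$. Only finitely many of these functions are non-zero, and
\beq\label{anom}
\A(s)=\sum_{\kappa_i>0}\sum_{j\geq1}\frac{B_{i,j}(s)}{(\kappa_is)^j}.
\eeq
\end{lem}

\begin{proof}
By Lemma \ref{ext}, $qZ\prod_iW_i(w+\kappa_is)$ is holomorphic on $\T$. Let $N_i$ be the order of $W_i$ at $0$. Then $(w+\kappa_is)^{N_i}Z$ is a quotient of holomorphic functions whose denominator does not vanish identically on the line $w=-\kappa_is$. So its derivatives in $w$ restrict to meromorphic functions on that line, and up to constants these give the $B_{i,j}$, $j\leq N_i$. For small $s\neq0$, the only possible poles near $w=0$ are the points $-\kappa_is$, and $\kappa_i=0$ is excluded by Lemma \ref{axis}. Evaluating the principal parts at $w=0$ gives (\ref{anom}).
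\end{proof}

\begin{teo}\label{point}
Let $\{S_n\}$ be tempered over $U$, and let $\zeta(\cdot,U)$ be meromorphic in $\C$. Let $\kappa_1,\dots,\kappa_I>0$ be distinct, let $l_h\geq0$ be integers, and let $\Re(\sigma_h)\to+\infty$. Suppose that for each fixed $s$ in a set $E$ as in {\rm (B)} there is an asymptotic expansion
\[
\zeta(s,S_n)\sim\sum_{i=1}^I\sum_{h=0}^\infty\Psi_{i,h}(s)\,u_n^{-\kappa_is-\sigma_h}\log^{l_h}u_n,\qquad n\to\infty .
\]
Then {\rm (\ref{formula})} and {\rm (\ref{anom})} hold. The $B_{i,j}$ are meromorphic on $\Omega$, and for all but countably many $s\in E$
\[
B_{i,j}(s)=\sum_h(-1)^{l_h}\Psi_{i,h}(s)\Res{j}{w=\sigma_h}\zeta^{(l_h)}(w,U).
\]
\end{teo}

\begin{proof}
Put $D_h(w)=(-1)^{l_h}\zeta^{(l_h)}(w+\sigma_h,U)$, and fix $s\in E$. In any right half plane, $Z(s,w)$ differs by a holomorphic function from a finite part of $\sum_{i,h}\Psi_{i,h}(s)D_h(w+\kappa_is)$. This gives (B). Each right half plane contains poles of only finitely many $D_h$, so there is an entire $W\not\equiv0$ such that all the $WD_h$ are entire. Apply Lemma \ref{lines} with $W_i=W$. Except for countably many $s$, the terms with $i'\neq i$ are regular at $w=-\kappa_is$, and the formula for $B_{i,j}$ follows.
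\end{proof}

Note that nothing is assumed about the dependence of the coefficients or of the remainders on $s$. The continuation of the $B_{i,j}$ is part of the conclusion.

\begin{rem}
For positive operators, the setting of \cite{LV} is the case $I=1$, $l_h=0$. Indeed, insert their joint expansion of the resolvent trace into the Mellin integral for $\zeta(s,S_n)$. For $1<s<2$ this gives the expansion above, and expanding its homogeneous terms for large resolvent parameter gives the polynomial bounds. The sums in \cite{LV} are regularized by a cutoff, which accounts for the Euler--Maclaurin terms in their formula.
\end{rem}

We turn to expansions of finite length, in the normalization of \cite{Spr}. Let $\kappa>0$, with $\kappa|\arg u_n|\leq\pi$, and suppose that the sequences $\tS_n=u_n^{-\kappa}S_n$ lie in a fixed sector. Let $a>0$ and $b\geq0$. Take finitely many linearly independent sequences $\{e_{h,n}\}_n$, of polynomial growth in $|u_n|$, such that the functions $D_h(w)=\sum_ne_{h,n}u_n^{-w}$ continue meromorphically to $\Re(w)>-a$. The main example is $e_{h,n}=u_n^{-\sigma_h}\log^{l_h}u_n$. We consider decompositions
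\beq\label{hyp}
\begin{gathered}
\log\Gamma(-\lambda,\tS_n)=\sum_he_{h,n}\phi_h(\lambda)+P_n(\lambda)+R_n(\lambda),\\
|R_n(\lambda)|\leq C|u_n|^{-r-a}|\lambda|^b,
\end{gathered}
\eeq
where the $\phi_h$ are continuous and of polynomial growth, and the $P_n$ are arbitrary polynomials. Put $\Psi_h=\M\phi_h$ and $\rho_n=\M R_n$.

\begin{teo}\label{loss}
Suppose that {\rm (\ref{hyp})} holds for $\lambda\in\Lambda$, that $\{\tS_n\}$ is tempered of type $(c,d)$, and that $ad>bc$. Then $S$ is weakly decomposable over $U$, and {\rm (\ref{formula})} holds with
\beq\label{anom2}
\A(s)=\sum_{j\geq1}\frac{1}{(\kappa s)^j}\sum_h\Psi_h(s)\Res{j}{w=0}D_h(w).
\eeq
Here each inner sum continues meromorphically to a neighborhood of $\Re(s)\geq0$.

If moreover each $q\Psi_h$ extends holomorphically to $\Omega$, and $\sum_n|e_{h,n}||u_n|^{-c}<\infty$, then near $s=0$
\beq\label{conv}
\zeta(s,S)=\sum_h\Psi_h(s)D_h(\kappa s)+\sum_nu_n^{-\kappa s}\rho_n(s),
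\eeq
and the last series converges normally after multiplication by $q$.
\end{teo}

\begin{proof}
By Lemma \ref{mel},
\beq\label{fib}
\zeta(s,\tS_n)=\sum_he_{h,n}\Psi_h(s)+\rho_n(s).
\eeq
The functions $\rho_n$ are holomorphic for $\Re(s)>b$, and they are $O(|u_n|^{-r-a})$ locally uniformly there. By linear independence, we can solve finitely many of the equations (\ref{fib}) for the $\Psi_h$. So the $q\Psi_h$ are holomorphic for $\Re(s)>b$. For such $s$,
\beq\label{zz}
Z(s,w)=\sum_h\Psi_h(s)D_h(w+\kappa s)+\sum_nu_n^{-w-\kappa s}\rho_n(s),
\eeq
and the last series is holomorphic for $\Re(w)>-a-\kappa b$. The family $\{S_n\}$ is tempered of type $(c+\kappa d,d)$, and $(a+\kappa b)d>b(c+\kappa d)$. Therefore (A) holds.

After decreasing $a$ slightly, there is an entire $W\not\equiv0$ such that all the $WD_h$ are holomorphic for $\Re(w)>-a$. Lemma \ref{lines} then applies, with the single line $w=-\kappa s$. The domain of $B_{1,j}$ is a convex set that contains the imaginary axis and the strip $b<\Re(s)<b+a/\kappa$. In that strip, (\ref{zz}) identifies $B_{1,j}$ with the inner sum in (\ref{anom2}).

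Under the additional assumptions, (\ref{fib}) continues $q\rho_n$ to $\Omega$. The function
\[
v_\nu(s)=\log\sum_{\e^\nu\leq|u_n|<\e^{\nu+1}}|q(s)\rho_n(s)|
\]
is subharmonic. It is at most $c\nu+O(1)$ on compact subsets of $\Omega$, and at most $-(a-\epsilon)\nu+O(1)$ on compact subsets of $\Re(s)>b$, for any $\epsilon>0$. Apply the two constants theorem in the rectangle $-d+\epsilon<\Re(s)<b+\epsilon$, $|\Im(s)|<1/\epsilon$. As $\epsilon\to0$, the harmonic measure of its right side at $0$ tends to $d/(b+d)$. Since $bc-ad<0$, we get $v_\nu\leq-\epsilon'\nu+O(1)$ near $s=0$, for some $\epsilon'>0$. Hence, for small $s\neq0$, the identity (\ref{zz}) continues from large $\Re(w)$ to $w=0$. This is (\ref{conv}).
\end{proof}

\begin{rem}\label{comp}
As printed, \cite[Definition 3.1]{Spr} has the remainder $o(u_n^{-r})$, while the proof of \cite[Lemma 3.5]{Spr} uses $O(u_n^{-r-\epsilon})$. The stronger form is needed, by Example \ref{ex1} below. It is the case $b=0$ of (\ref{hyp}), for which $ad>bc$ is automatic. In the notation of \cite{Spr} we have
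\[
e_{h,n}=u_n^{-\sigma_h},\qquad D_h(w)=\zeta(w+\sigma_h,U),\qquad \Psi_h(s)=\frac{s}{\Gamma(s)}\Phi_{\sigma_h}(s),
\]
and the terms containing $\log u_n$ are absorbed in $P_n$. The three formulas of \cite[Theorem 3.9]{Spr} are the coefficients of $s^{-1}$, $s^0$ and $s^1$ in (\ref{conv}).
\end{rem}

When $b=0$, those three coefficients survive without the growth condition.

\begin{prop}\label{end}
Suppose that {\rm (\ref{hyp})} holds with $b=0$ on all of $AD$, with $\phi_h$ holomorphic in the interior. Suppose that each $\zeta(s,\tS_n)$ is meromorphic for $\Re(s)>0$, and that each $R_n$ has a limit $R_n(\infty)$ along the negative axis. Then $\zeta(s,S)$ is meromorphic for $\Re(s)>0$, and as $s\to0^+$
\[
\zeta(s,S)=\sum_h\Psi_h(s)D_h(\kappa s)-s\sum_n\big(R_n(\infty)-R_n(0)\big)+o(s).
\]
\end{prop}

\begin{proof}
As above, (\ref{fib}) continues the $\Psi_h$ to $\Re(s)>0$, and (\ref{conv}) holds there. For $0<s\leq1/2$, subtract the constant $R_n(0)$ and fold $\Lambda$ onto the negative axis. This gives
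\[
\rho_n(s)=-\frac{s\sin\pi s}{\pi}\int_0^\infty x^{-s-1}\big(R_n(-x)-R_n(0)\big)dx.
\]
By Cauchy's estimate, the bracket is $O(|u_n|^{-r-a}\min(1,x))$. Hence $\rho_n(s)/s=O(|u_n|^{-r-a})$, and for each $n$ it tends to $R_n(0)-R_n(\infty)$. The result follows by dominated convergence.
\end{proof}

In the setting of \cite{Spr}, each $R_n$ is bounded, vanishes at $0$, and has an expansion at infinity \cite[Lemma 3.3]{Spr}. So the limits exist, $A_{0,1}=0$, and the last sum is $A_{0,0}(0)$.

\section{Sharpness of the hypotheses}
\label{s4}

All the examples are perturbations of a product. Fix $r,\kappa>0$, and let $u_n=n^{1/r}$. Given integers $k_n\geq1$ and bounded numbers $\epsilon_n>0$, let $\tS_n$ be the sequence $\{k^2\}_{k=1}^\infty$ with $k_n^2$ replaced by $k_n^2\e^{\epsilon_n}$. Let $S_n=u_n^\kappa\tS_n$. The fibres are totally regular and of infinite order in the sense of \cite{Spr}. With $\zeta_R$ the Riemann zeta function,
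\beq\label{model}
\begin{gathered}
Z(s,w)=\zeta_R(2s)\zeta_R\Big(\frac{w+\kappa s}{r}\Big)+\sum_nu_n^{-w}\delta_n(s),\\
\delta_n(s)=(u_n^\kappa k_n^2)^{-s}(\e^{-s\epsilon_n}-1).
\end{gathered}
\eeq
Moreover,
\[
\log\Gamma(-\lambda,\tS_n)-\log\Gamma(-\lambda,\{k^2\})=\int_0^{\epsilon_n}\frac{\xi}{\xi-1}\,dy,\qquad \xi=\frac{\e^{-y}\lambda}{k_n^2}.
\]
For each $b\geq0$, the integrand differs from a polynomial in $\xi$ by $\xi^{\lceil b\rceil}/(\xi-1)$, which is $O(|\xi|^b)$ on $AD$. So the identity in (\ref{hyp}) holds with the single sequence $e_{1,n}=1$, and with
\beq\label{rn}
R_n(\lambda)=O(\epsilon_nk_n^{-2b}|\lambda|^b).
\eeq
If $k_n=\lceil u_n^{K/2}\rceil$ with $K\geq0$, and $\epsilon_n=O(1/n)$, then for some $\eta>0$
\beq\label{dn}
\delta_n(s)=-s\,\epsilon_n\,u_n^{-(K+\kappa)s}\big(1+O(n^{-\eta})\big),
\eeq
locally uniformly in $s$.

\begin{prop}\label{sharp}
Let $a,b,c,d$ be any positive numbers.
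\begin{enumerate}
\item If $ad\geq bc$, there is a double sequence, tempered of type $(c,d)$ and with the continuations required in {\rm (A)}, whose zeta function has a logarithmic branch point at $s=-\tau$. Thus the half plane in Theorem \ref{main} cannot be enlarged, and the theorem fails whenever $ad\leq bc$.
\item If $ad\leq bc$, there is a double sequence satisfying all the other hypotheses of Theorem \ref{loss}, whose zeta function is regular at zero, and for which {\rm (\ref{formula})} and {\rm (\ref{anom2})} give a wrong value of $\zeta(0,S)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\mu=(a+c)/(b+d)$, so that $\mu(b+\tau)=a$ and $\mu(d-\tau)=c$. Choose $\kappa<\mu$ and $r$ with $r+\kappa d\leq c$. Take $K=\mu-\kappa$ and $\epsilon_n=u_n^{-r-\mu\tau}/\log(n+1)$. By (\ref{dn}),
\[
\delta_n(s)=O\big(u_n^{-r-\mu(\Re(s)+\tau)}\big).
\]
So the fibres are tempered of type $(c,d)$, with $q(s)=2s-1$, and the series in (\ref{model}) converges for $\Re(s)>b$ and $\Re(w)>-a$. Now the function
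\[
\sum_n\frac{n^{-1-x}}{\log(n+1)}+\log x
\]
is holomorphic near $x=0$, as one sees by differentiating it. Hence $\zeta(s,S)-s\log(s+\tau)$ is meromorphic near $s=-\tau$. If $ad<bc$, use the same example with $c$ replaced by the smaller number $ad/b$.

(2) Take $K=a/b$, $r<c$ and $\epsilon_n=1/n=u_n^{-r}$. Then (\ref{rn}) gives (\ref{hyp}). Since $\zeta(s,\tS_n)=\zeta_R(2s)+O(u_n^{-r-K\Re(s)})$ and $Kd\leq c$, the family $\{\tS_n\}$ is tempered of type $(c,d)$. The function $D_1(w)=\zeta_R(w/r)$ is regular at $0$, so (\ref{anom2}) gives $\A=0$. Also $\rsum\zeta(0,S_n)=\zeta_R(0)^2=\frac14$. However, by (\ref{dn}), $\zeta(s,S)$ is regular at zero with
\[
\zeta(0,S)=\frac14-\frac{r}{K+\kappa}.\qedhere
\]
\end{proof}

In the remaining examples, $r=1$ and $\kappa=2$.

\begin{exa}\label{ex1}
Take $k_n=1$ and $\epsilon_n=1/(n\log(n+1))$. By (\ref{rn}), the remainder is $o(u_n^{-r})$ uniformly in $\lambda$. But $\zeta(s,S)=\frac14+s\log s+O(s)$, so $\zeta'(0,S)$ does not exist.
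\end{exa}

\begin{exa}
Take $k_n=2^n$ and $\epsilon_n=n^{-2}$. The remainder is $O(u_n^{-r-1})$ uniformly in $\lambda$, so Proposition \ref{end} applies. Since $\sum_nn^{-2}(1-\e^{-xn})=x\log(1/x)+O(x)$, we find as $s\to0^+$
\[
\sum_n\delta_n(s)=-\frac{\pi^2}{6}s+(\log4)\,s^2\log\frac1s+O(s^2).
\]
So uniformity in $\lambda$ alone gives neither a meromorphic continuation at zero nor a fourth coefficient.
\end{exa}

\begin{exa}
Let $S_n$ consist of the numbers $n^2k^2$, $k\geq1$, together with $\e^{n+1}$. Then (\ref{hyp}) holds for all $a,b>0$. The expansion of Theorem \ref{point} holds as well, and all the regularized sums exist. The additional terms do not change the poles of $Z(s,\cdot)$ for $s>0$. They contribute $\e^{-s}/(\e^s-1)$ to $\zeta(s,S)$, while they contribute
\[
\sum_{j\geq0}\frac{(-s)^j}{j!}\rsum(n+1)^j=\e^{-s}\sum_{j\geq0}\frac{(-s)^j}{j!}\zeta_R(-j)=\e^{-s}\Big(\frac{1}{\e^s-1}-\frac1s\Big)
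\]
to the series in (\ref{formula}). The difference is $\e^{-s}/s$. So without the growth condition the formula can fail at every order.
\end{exa}

\section{Two applications}
\label{s5}

\subsection{Sums of sequences with two scales}

Let $U$ and $V=\{v_k\}$ be positive sequences whose heat functions have complete expansions in real powers of $t$. Their zeta functions are meromorphic, with simple poles, and we write $\mathsf r_U(p)$ and $\mathsf r_V(p)$ for the residues at $p$. Also, $\Gamma(z)\zeta(z,V)$ is bounded at infinity in vertical strips. For $\alpha>0$ and $\beta\geq0$, consider
\[
\lambda_{n,k}=u_n^\beta v_k^\alpha(u_n+v_k).
\]
The case $\alpha=\beta=0$ is the subject of \cite[Section 4]{Spr}. For $\alpha>0$, the ranges $v_k\approx1$ and $v_k\approx u_n$ require different powers $\kappa$.

\begin{prop}
This double sequence is weakly decomposable over $U$, and its anomaly is the finite sum
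\begin{align*}
\A(s)={}&\frac{1}{(1+\beta)s}\sum_{j\geq0}\binom{-s}{j}\zeta(\alpha s-j,V)\,\mathsf r_U(j)\\
&+\frac{1}{(1+\alpha+\beta)s}\sum_p\frac{\Gamma(p-\alpha s)\Gamma((1+\alpha)s-p)}{\Gamma(s)}\,\mathsf r_V(p)\,\mathsf r_U(-p).
\end{align*}
\end{prop}

\begin{proof}
For $\Re(s)>-1$ and $J\geq1$, the $J$-th derivative of $(1+x)^{-s}$ is bounded on $x>0$. So for large $J$, Taylor's formula gives
\[
u_n^{\beta s}\zeta(s,S_n)=\sum_{j<J}\binom{-s}{j}u_n^j\,\zeta((1+\alpha)s+j,V)+O(u_n^J),
\]
with a holomorphic remainder, locally uniformly in $\Re(s)>-1$. Hence the fibres are tempered. For large real $s$, the Mellin--Barnes formula gives
\[
\zeta(s,S_n)=\frac{1}{2\pi i}\int_{\Re(z)=1}\frac{\Gamma(z)\Gamma(s-z)}{\Gamma(s)}\,u_n^{z-(1+\beta)s}\zeta(z+\alpha s,V)\,dz.
\]
The integrand decays exponentially in vertical strips, so we may move the line to the left. For all but countably many $s$, the poles $z=-j$ and $z=p-\alpha s$ are simple. Their residues give the expansion of Theorem \ref{point}, with $\kappa_1=1+\beta$ and $\kappa_2=1+\alpha+\beta$, and the formula follows.
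\end{proof}

As a check, take $\lambda_{n,k}=nk(n+k)$. Then $\A(s)=-\frac12\zeta_R(s-1)$, and
\[
\zeta(0,S_n)=-\frac{n+1}{2},\qquad\zeta'(0,S_n)=\frac{n+1}{2}\log n+\log n!-\log2\pi .
\]
The regularized sums are $\frac{7}{24}$ and $\frac12\zeta_R'(-1)+\log2\pi$. So (\ref{formula}) gives $\zeta(0,S)=\frac13$ and $\zeta'(0,S)=\log2\pi$, which are the known values for the Tornheim zeta function \cite{Rom,BD}.

\subsection{Zeta determinant of a manifold with a group action}

Let $M$ be a closed connected Riemannian manifold of dimension $m$. Let $G$ be a compact Lie group of dimension $g\geq1$ that acts effectively on $M$ by isometries. We make no assumption on the orbits. Let $\Delta\geq0$ be a self-adjoint operator of Laplace type on a Hermitian $G$-bundle over $M$, commuting with $G$.

Fix a bi-invariant metric on $G$. Let $\chi_n$ be the irreducible characters, and let $u_n$ be the eigenvalue of $1+\Delta_G$ on $\chi_n$. Let $\Delta_n$ be the restriction of $\Delta$ to the isotypic component of $\chi_n$, and $S_n$ its positive spectrum. Then $S$ is the positive spectrum of $\Delta$.

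Put $\varrho(x,\gamma)={\rm dist}(x,\gamma x)$. By the heat kernel expansion \cite[Theorem 2.30]{BGV}, there are smooth functions $A_j$ on $M\times G$, supported where $\varrho$ is less than the injectivity radius, such that in $C^N(G)$
\beq\label{heat}
{\rm Tr}(\gamma\e^{-t\Delta})=(4\pi t)^{-m/2}\sum_{j\leq J}t^j\int_MA_j(x,\gamma)\,\e^{-\varrho^2/4t}dx+O(t^{J-(m+N)/2}).
\eeq
In the same way, the heat kernel of $1+\Delta_G$ between $\gamma$ and the identity $e$ has the expansion $(4\pi t)^{-g/2}\e^{-|\gamma|^2/4t}\sum_lt^lA'_l(\gamma)$. Here $|\gamma|={\rm dist}(\gamma,e)$, and the $A'_l$ are cut off to a small ball. Let $\mathcal J$ be the Jacobian of the exponential map of $G$. With $\omega$ running over the unit sphere of the Lie algebra and $\gamma=\exp(y\omega)$, define
\begin{gather*}
f_{j,l}(s,y)=\int_{|\omega|=1}\int_MA_j(x,\gamma)A'_l(\gamma)\mathcal J(y\omega)\Big(\frac{\varrho(x,\gamma)^2}{y^2}\Big)^{s+j-\frac m2}dx\,d\omega,\\
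C_{m,j}(s)=\frac{\Gamma(\frac m2-j-s)}{4^{s+j}\pi^{m/2}\Gamma(s)}.
\end{gather*}

\begin{lem}\label{even}
For real $s>m/2$, the function $f_{j,l}(s,y)$ is smooth and even in $y$.
\end{lem}

\begin{proof}
Let $X$ be the vector field on $M$ generated by $\omega$, and $\varphi_y$ its flow. In a chart,
\[
\varphi_y(x)-x=y\Big(\int_0^1D\varphi_{ty}(x)\,dt\Big)X(x),
\]
and the matrix in brackets is invertible for small $y$. Hence $\varrho^2/y^2=Q(X(x))$, where $Q$ is a positive definite quadratic form depending smoothly on $(y,\omega,x)$. Derivatives in $y$ act only on $Q$. So for $z>0$, all the $y$-derivatives of $Q(X)^z$ are continuous and $O(|X|^{2z})$, and we may differentiate under the integral. The integrand is invariant under $(y,\omega)\mapsto(-y,-\omega)$, so the integral is even.
\end{proof}

\begin{teo}\label{group}
The sequence $S$ is weakly decomposable over $U$, and $\A(s)=B(s)/s$. Here $B$ is the meromorphic continuation of the local expression
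\[
B(s)=\frac12\sum_{2j+2l\leq m}C_{m,j}(s)\,C_{g,l}(-s)\,\frac{\partial_y^{m-2j-2l}f_{j,l}(s,0)}{(m-2j-2l)!},
\]
defined for $s>m/2$, $2s\notin\Z$. If $m$ is odd, then $\A=0$, and in particular
\[
\log\det\nolimits_\zeta\Delta=\rsum\log\det\nolimits_\zeta\Delta_n .
\]
\end{teo}

\begin{proof}
Let $T_s(\gamma)={\rm Tr}(\gamma\Delta^{-s})$, with $\Delta^{-s}=0$ on the kernel. Let $k_w(\gamma)$ be the kernel of $(1+\Delta_G)^{-w}$ between $\gamma$ and $e$. By the Peter--Weyl theorem, for large $\Re(s)$ and $\Re(w)$,
\[
\zeta(s,S_n)=\frac{\chi_n(e)}{{\rm vol}(G)}\int_GT_s\,\overline{\chi_n}\,d\gamma,\qquad Z(s,w)=\int_GT_s\,k_w\,d\gamma .
\]
Take the Mellin transform of (\ref{heat}), using
\[
\int_0^1t^{z-1}\e^{-x/t}dt=\Gamma(-z)x^z+\sum_{i\geq0}\frac{(-x)^i}{i!\,(z-i)}.
\]
For any $N\geq1$ and sufficiently large $J$, we obtain
\beq\label{ts}
\begin{aligned}
T_s(\gamma)&=\sum_{j\leq J}C_{m,j}(s)\int_MA_j\,\varrho^{2s+2j-m}dx+E_s(\gamma),\\
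k_w(\gamma)&=\sum_{l\leq J}C_{g,l}(w)A'_l(\gamma)\,|\gamma|^{2w+2l-g}+E'_w(\gamma).
\end{aligned}
\eeq
The functions $E_s$ and $E'_w$ are meromorphic with values in $C^N(G)$, for $\Re(s)>-N$ and $\Re(w)>-N$. Their poles are simple, and lie in $\frac m2+\Z$ and $\frac g2+\Z$ respectively.

We first prove that the fibres are tempered. By \cite{Ill}, $M$ has a real analytic structure for which the action is analytic. Near a zero of $\varrho$, the function $\varrho^2$ is a positive definite quadratic form, with smooth coefficients, in the analytic functions $(\gamma x)_i-x_i$. These do not all vanish identically, because the action is effective and an isometry that fixes an open set is the identity.

By Hironaka's theorem \cite{Hir}, there is locally a proper analytic map, an isomorphism off a null set, after which the ideal generated by these functions and the Jacobian are both monomial. Then $\varrho^2$ becomes the square of a monomial times a smooth positive function. Integration by parts, as in \cite{Ati}, gives a polynomial $q_0$ and an integer $N_0$ with the following property. For every $\psi\in C^\infty(G)$ and $j\leq J$, the function
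\[
q_0(s)\int_{M\times G}\psi\,A_j\,\varrho^{2s+2j-m}dx\,d\gamma
\]
is holomorphic for $\Re(s)>-1$, and it is $O(\|\psi\|_{C^{N_0}})$ locally uniformly there. By the Sobolev inequality, $\|\chi_n\|_{C^{N_0}}$ grows polynomially in $u_n$. So (\ref{ts}) shows that the fibres are tempered with $d=1$ and $q(s)=q_0(s)\sin\pi(s-\frac m2)$.

Next fix $s>m/2$ with $2s\notin\Z$, and insert (\ref{ts}) in $Z(s,w)$. There are three kinds of terms. The term
\[
\int_GE_sk_w\,d\gamma=\big((1+\Delta_G)^{-w}E_s\big)(e)
\]
is holomorphic for $2\Re(w)+N>g/2$. The function $T_s-E_s$ is continuous, so $\int_G(T_s-E_s)E'_w\,d\gamma$ is meromorphic for $\Re(w)>-N$, with simple poles in $\frac g2+\Z$. In polar coordinates, the remaining terms are
\[
C_{m,j}(s)\,C_{g,l}(w)\int_0^\infty y^{2(s+w+j+l)-m-1}f_{j,l}(s,y)\,dy,
\]
where $f_{j,l}$ has compact support in $y$. By Lemma \ref{even}, each of these integrals continues to $\C$, with simple poles where $w+s\in\frac m2+\Z$.

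Since $N$ is arbitrary, (B) holds. Lemma \ref{lines} applies with the two factors $\sin\pi(w-\frac g2)$ and $\sin\pi(w+s-\frac m2)$. Only the terms of the third kind can have a pole at $w=-s$, and the sum of their residues is $B(s)$. If $m$ is odd, then $B$ involves only odd derivatives of even functions at $y=0$, so it vanishes.
\end{proof}

The expression for $B$ is the integral over $M$ of a density determined by finite jets of the metric, of the operator and of the infinitesimal action. In even dimensions it need not vanish. For the square torus of side $2\pi$, with the circle of length $2\pi$ rotating one factor, it gives $\A(s)=\sqrt\pi\,\Gamma(s-\frac12)/\Gamma(s)$. The vanishing in odd dimensions is a parity phenomenon, of the same kind as the one found by Kontsevich and Vishik \cite{KV} for operators of odd class.

\section{Appendix}

Lemma \ref{ext} is a form of the cross theorem for separately meromorphic functions (see \cite{JP}), and we claim no novelty for it. We derive it from the following three classical results.

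\begin{itemize}
\item[(a)] (Hadamard \cite{Had}.) Let $f=\sum_jf_j\xi^j$ be holomorphic near $0$. Let $\mathsf R_i\in(0,\infty]$ be the radius of the largest disc around $0$ in which $f$ is meromorphic with at most $i$ poles, counted with multiplicity. Put $H_{j,m}=\det(f_{j+i+k})_{0\leq i,k<m}$. Then $\limsup_j|H_{j,m}|^{1/j}=(\mathsf R_0\cdots\mathsf R_{m-1})^{-1}$.
\item[(b)] (Brelot and Cartan \cite[Theorem 3.4.3]{Ran}.) Let $v$ be the upper limit of a sequence of subharmonic functions that is locally uniformly bounded above. Then its upper semicontinuous regularization $v^*$ is subharmonic, and $v^*=v$ outside a Borel set of capacity zero. The constant $-\infty$ is allowed.
\item[(c)] (Rothstein \cite{Rot}, see also \cite[Theorem 4.1]{JP}.) Let $F$ be holomorphic on $D\times\{|\xi|<R'\}$, where $D$ is a disc. If every $F(s,\cdot)$ extends meromorphically to $|\xi|<R$, then $F$ extends meromorphically to $D\times\{|\xi|<R\}$. The same holds for holomorphic extensions, by Hartogs' theorem.
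\end{itemize}

\begin{proof}[Proof of Lemma \ref{ext}]
Fix $L>c$, and expand $F(s,w)=\sum_jf_j(s)(w-L)^j$. Let $\mathsf R(s)=\lim_i\mathsf R_i(s)$ be the radius of meromorphy of this series. The functions $\frac{1}{jm}\log|H_{j,m}(s)|$ are subharmonic on $\Omega$. By Cauchy's estimates they are locally bounded above, uniformly in $j\geq1$. Let $v_m$ be their upper limit as $j\to\infty$.

By (a), $v_m$ decreases to $-\log\mathsf R$ as $m\to\infty$. By (b), $v=\lim_mv_m^*$ is subharmonic, and $v\geq-\log\mathsf R$, with equality outside a set of capacity zero.

In case (B), $v=-\infty$ on a set of positive capacity. Hence $v\equiv-\infty$, and $\mathsf R(s)=\infty$ for every $s\in\Omega$.

In case (A), we have $v\leq-\log(L-c)$ on $\Omega$, and $v\leq-\log(L+a)$ on $\Re(s)>b$. Indeed, these bounds hold almost everywhere, and so everywhere by the mean value inequality. Put $t=\min(1,(\Re(s)+d)/(b+d))$. The three lines theorem gives
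\[
\mathsf R(s)\geq(L-c)^{1-t}(L+a)^t=L-c+(a+c)t+o(1),\qquad L\to\infty .
\]
Letting $L\to\infty$, we see that $F(s,\cdot)$ is meromorphic for $\Re(w)>c-(a+c)t$.

In both cases, every $F(s,\cdot)$ is therefore meromorphic on the corresponding slice of $\T$. Now $\T$ is covered by the products of a disc in $\Omega$ and a disc centered at some $L>c$ that are contained in $\T$. By (c), $F$ extends meromorphically to each of these products. Hence it extends to every product $D\times\{\Re(w)>\beta\}\subset\T$, since the half plane is an increasing union of such discs. Any two of these extensions agree on their common domain, which is convex and, if not empty, meets $\Omega\times\{\Re(w)>c\}$.

For the holomorphic statement, repeat the argument with $\mathsf R_0$ and $v_1^*$ in place of $\mathsf R$ and $v$.
\end{proof}

\end{document}
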